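\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PPP}{\mathbb{P}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\gG}{\Gamma}

\begin{document}

\title[The limit law in an asymmetric stable environment]
{The limit law of diffusion in an asymmetric stable environment: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diffusion in a stable environment of index $a\in(1,2]$ without positive
jumps, divided by $(\log t)^a$, converges in law to the bottom of a valley of
the environment. D.~Cheliotis found the density of the limit by means of a
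decomposition into independent slopes, excursion theory, and the renewal
theorem. We give a proof that uses none of these. The left half of the
environment enters through one Beta distributed number, and the rest follows
from the classical formulas for the exit from an interval and a geometric
series.
\end{abstract}

\maketitle

\section{Introduction}

Fix $a\in(1,2]$, and let $Y,\widetilde Y$ be independent copies of the L\'evy
process with $\EEE(e^{\gl Y_t})=e^{t\gl^a}$ for $\gl,t\ge0$. This process is
stable of index $a$ and has no positive jumps. The environment is the two sided
process $w$ given by
\[
w_t=Y_t \quad (t\ge0),\qquad w_{-t}=-\widetilde Y_{t-}\quad (t>0).
\]
Its paths are right continuous with left limits. Given $w$, let $\omega$ be the
diffusion that starts at $0$ and has generator
\[
\frac12\, e^{w(x)}\frac{d}{dx}\Big(e^{-w(x)}\frac{d}{dx}\Big).
\]
At large times, $\omega$ is governed by a point $b_1(w)$, the bottom of a
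valley of $w$, whose definition is recalled in Section \ref{prelim}. The next
statement is a case of a theorem of Schumacher \cite{SC}; see
\cite[Section 2]{CH}. It is our motivation and plays no part in the proofs.

\begin{fact}
Under the joint law of $(w,\omega)$, the variable $\omega_t/(\log t)^a$
converges in distribution to $b_1(w)$ as $t\to\infty$.
\end{fact}

Write $E_a(z):=\sum_{n\ge0}z^n/\gG(1+an)$ for the Mittag-Leffler function, and
for $\gl>0$ put
\begin{align*}
\varphi_u(\gl)&:=\frac1{\gG(a+1)}\Big(E_a'(\gl)+\frac a{a-1}\gl E_a''(\gl)\Big)^{-1},\\
\varphi_d(\gl)&:=\gG(a+1)\Big(E_a'(\gl)+\frac a{a-1}\gl E_a''(\gl)
-\frac a{a-1}\gl\frac{E_a'(\gl)^2}{E_a(\gl)}\Big).
\end{align*}
The purpose of this note is a short proof of the main result of \cite{CH}.

\begin{theorem*}[Cheliotis]
The functions $\varphi_u,\varphi_d$ are Laplace transforms of probability laws
on $[0,\infty)$. If $F_u,F_d$ are the distribution functions of these laws,
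then $b_1(w)$ has density
\[
f_{b_1}(x)=
\begin{cases}
(a-1)\gG(a)\big(1-F_u(-x)\big)&\text{for } x\le0,\\
(a-1)\gG(a)\big(1-F_d(x)\big)&\text{for } x>0.
\end{cases}
\]
\end{theorem*}

\begin{remark}\label{bias}
The leftward bias of the diffusion, also found in \cite{CH}, is
$\PPP(b_1<0)=\gG(a)^2/\gG(2a-1)$. Here it comes out as a single Beta integral;
see the end of Section \ref{exit}.
\end{remark}

Localization of this kind was discovered by Sinai \cite{SI} for random walk in
random environment. The limit law was identified by Kesten \cite{KE} and
Golosov \cite{GO} for Brownian environments, and by Tanaka \cite{TA} for
symmetric stable ones. The only earlier proof of the Theorem that we know is
that of \cite{CH}, which has three stages. First, the environment is cut into
independent slopes, as Neveu and Pitman \cite{NP} did for Brownian motion, using
the splitting results of \cite{GP}. Next, the lengths of four kinds of path
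fragments are computed from the results of \cite{AKP,PI} on reflected processes
and from a martingale under the excursion measure. Finally, the renewal theorem
is applied to the alternating sequence of slopes.

We look only at the first extremum to the right of the origin. The left half of
$w$ determines an interval $(H-1,H)$. The side through which the right half
leaves this interval tells whether that extremum is a minimum or a maximum, and
at the exit time, which is a stopping time, the search for it starts afresh.
Thus no path is split at an extremum, no law of a slope is needed, and there is
no passage to equilibrium. The only formulas we import are the two in Fact
\ref{exitfact}, which also underlie the results of \cite{AKP,PI}.

Several of the ideas have precedents. Deciding the sign of $b_1$ by comparing
the barriers on the two sides of the origin goes back to \cite{KE,GO}. The
variable $1-H$ can be read as the stationary state of $w$ reflected at $0$ and
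$1$, and the expression of its law as an exit probability is the duality of
Lindley and Siegmund; see \cite{AAGP}. For continuous paths, Schertzer \cite{SZ}
relates two sided reflection to the construction of \cite{NP}. The formulas of
Lemma \ref{transforms} are known from \cite{CH}, and our derivation of them is a
variant of the approximation method of Lehoczky \cite{LE}, which was applied to
drawdowns of spectrally negative processes in \cite{LLZ}. No result of these
papers is used below.

\section{Preliminaries}\label{prelim}

\subsection{Definition of $b_1$}
Let $h>0$. A point $z$ is an \textbf{$h$-minimum} of $w$ if, for some
$\ga<z<\gb$,
\[
w_z=\inf_{[\ga,\gb]}w,\qquad w_\ga\ge w_z+h,\qquad w_\gb\ge w_z+h.
\]
We call $\ga,\gb$ its left and right \textbf{witnesses}. An
\textbf{$h$-maximum} is an $h$-minimum of $-w$. Let $\mathcal W_1$ be the set of
paths such that, for each $h>0$, the $h$-extrema have no accumulation point in
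$\R$, are unbounded in both directions, and are alternately minima and maxima.

\begin{definition}
For $w\in\mathcal W_1$, let $x_0\le0<x_1$ be the two consecutive $1$-extrema
around the origin. Then $b_1(w)$ is the one of them that is a $1$-minimum. For
other paths, $b_1(w):=0$.
\end{definition}

\subsection{Facts about the environment}
The following properties are standard; see \cite[Lemma II.2 and Chapters VI,
VIII]{BE1}.

\begin{fact}\label{basic}\leavevmode
\begin{enumerate}
\item[(i)] (Regularity.) Almost surely, $Y$ takes both positive and negative
values in every interval $(0,\delta)$.
\item[(ii)] Almost surely, $\liminf w_t=-\infty$ and $\limsup w_t=+\infty$, both
as $t\to+\infty$ and as $t\to-\infty$.
\item[(iii)] The increments of $w$ are stationary and independent, and have
atomless laws. For fixed $t$, the process $(w_t-w_{(t-s)-})_{s\ge0}$ has the law
of $Y$.
\end{enumerate}
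\end{fact}

The routine Lemma \ref{paths}, proved in Section \ref{lemmata}, deduces that
almost surely $w\in\mathcal W_1$, that $w$ attains its supremum and infimum on
every compact interval, and that no two local minima, or local maxima, have the
same value.

For $\gl,x\ge0$, define the scale functions
\[
W_\gl(x):=\sum_{n\ge0}\frac{\gl^nx^{an+a-1}}{\gG(an+a)}=ax^{a-1}E_a'(\gl x^a),
\qquad
Z_\gl(x):=\sum_{n\ge0}\frac{\gl^nx^{an}}{\gG(an+1)}=E_a(\gl x^a).
\]
Note that $Z_\gl'=\gl W_\gl$. The next fact is the classical solution of the
exit problem; see \cite{BE2} or \cite[Theorem 8.1]{KY}.

\begin{fact}\label{exitfact}
Let $x,y>0$, $\gl\ge0$, and let $\theta$ be the first exit time of $Y$ from
$(-x,y)$. Then
\begin{align*}
u_\gl(x,y)&:=\EEE(e^{-\gl\theta};\,Y_\theta\ge y)=\frac{W_\gl(x)}{W_\gl(x+y)},\\
d_\gl(x,y)&:=\EEE(e^{-\gl\theta};\,Y_\theta\le -x)=Z_\gl(x)-Z_\gl(x+y)\,u_\gl(x,y).
\end{align*}
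In particular, $u_0(x,y)=1-d_0(x,y)=(x/(x+y))^{a-1}$.
\end{fact}

By regularity, the exit from $[-x,y]$ almost surely occurs at the same time and
through the same side. With $\gl$ understood, we abbreviate
\[
W:=W_\gl(1),\quad Z:=Z_\gl(1),\quad
D:=W_\gl'(1)=\sum_{n\ge0}\frac{\gl^n}{\gG(an+a-1)},\quad D_0:=\frac1{\gG(a-1)}.
\]
Since $Z=E_a(\gl)$, $W=aE_a'(\gl)$, and $D=a(a-1)E_a'(\gl)+a^2\gl E_a''(\gl)$,
the functions in the Theorem are
\begin{equation}\label{phis}
\varphi_u(\gl)=\frac{D_0}{D},\qquad \varphi_d(\gl)=\frac{D-\gl W^2/Z}{D_0}.
\end{equation}

\section{Two lemmata and the proof of the Theorem}

We attach one number to the left half of $w$. For $y\in(0,1)$, consider the
event
\[
A_y:=\big\{\inf\{s>0:w_{-s}>y\}<\inf\{s>0:w_{-s}<y-1\}\big\}.
\]
The two times in it are the first passage times of $\widetilde Y$ below $-y$ and
above $1-y$. They are finite and, by right continuity of $\widetilde Y$,
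distinct. Moreover, $\PPP(A_y)=d_0(y,1-y)=1-y^{a-1}$. The events $A_y$ decrease
as $y$ increases, so
\[
H:=\sup\{y\in(0,1): A_y\text{ occurs}\}\qquad(\sup\emptyset:=0)
\]
has density $(a-1)y^{a-2}$ on $(0,1)$. It is independent of $Y$, and it has the
following property.
\begin{equation}\label{window}
\begin{aligned}
&\text{If $0<y<H$, some $\ga<0$ has $w_\ga>y$ and $w\ge y-1$ on $[\ga,0]$.}\\
&\text{If $H<y<1$, some $\ga<0$ has $w_\ga<y-1$ and $w\le y$ on $[\ga,0]$.}
\end{aligned}
\end{equation}

Next, for a process $X$ with the law of $Y$ or of $-Y$, let
\[
\tau(X):=\inf\Big\{t\ge0:X_t-\inf_{[0,t]}X\ge1\Big\},
\]
and let $\gs(X)$ be the time at which $X$ attains its minimum over
$[0,\tau(X)]$. By regularity and Lemma \ref{paths}, this time is almost surely
unique, and
\begin{equation}\label{sigma}
0<\gs<\tau<\infty,\qquad X_\gs<0,\qquad X_\tau\ge X_\gs+1.
\end{equation}

Finally, let $T$ be the first exit time of $(w_t)_{t\ge0}$ from $(H-1,H)$, and
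put $Y^*_t:=w_{T+t}-w_T$. By the strong Markov property, applied conditionally
on $H$, the process $Y^*$ is a copy of $Y$ independent of $(H,T,w_T)$.

\begin{lemma}\label{first}
Almost surely, the following holds. If $w_T\le H-1$, then $x_1$ is a $1$-minimum
and $x_1=T+\gs(Y^*)$. If $w_T\ge H$, then $x_1$ is a $1$-maximum and
$x_1=T+\gs(-Y^*)$.
\end{lemma}

\begin{lemma}\label{transforms}
For $\gl>0$,
\[
\EEE(e^{-\gl\gs(Y)})=\gG(a)\frac WZ,\qquad \EEE(e^{-\gl\gs(-Y)})=(a-1)\frac WD.
\]
Moreover, $\varphi_u$ and $\varphi_d$ are Laplace transforms of probability laws
on $[0,\infty)$.
\end{lemma}

Lemma \ref{transforms} is proved in Section \ref{exit}, and Lemma \ref{first} in
Section \ref{lemmata}.

\begin{proof}[Proof of the Theorem]
Fix $\gl>0$, and let $c:=(a-1)\gG(a)=\gG(a)^2D_0$. The Beta integral gives
\begin{equation}\label{beta}
\frac{\EEE\big((1-H)^{s-1}\big)}{\gG(s)}=\frac{\gG(a)}{\gG(s+a-1)}\qquad\text{for } s>0.
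\end{equation}
Applying it to each term of the series for $Z_\gl$ and $W_\gl$, we get
\[
\EEE\, Z_\gl(1-H)=\gG(a)W,\qquad \EEE\, W_\gl(1-H)=\gG(a)\frac{D-D_0}{\gl}.
\]
Given $H$, Fact \ref{exitfact} applies to $T$ with $x=1-H$ and $y=H$. Hence
Lemmata \ref{first} and \ref{transforms}, together with \eqref{phis}, yield
\begin{align*}
\EEE(e^{-\gl x_1};\,x_1\text{ is a maximum})
&=\gG(a)\frac{D-D_0}{\gl W}\cdot(a-1)\frac WD
=c\,\frac{1-\varphi_u(\gl)}\gl,\\
\EEE(e^{-\gl x_1};\,x_1\text{ is a minimum})
&=\gG(a)\Big(W-Z\,\frac{D-D_0}{\gl W}\Big)\cdot\gG(a)\frac WZ
=c\,\frac{1-\varphi_d(\gl)}\gl.
\end{align*}
The right sides are the Laplace transforms of the functions $c(1-F_u)$ and
$c(1-F_d)$. These functions are therefore the densities of $x_1$ on the two
events.

Now let $t\ge0$. The event $b_1>t$ says that $x_1$ is a minimum and $x_1>t$. The
event $b_1\le-t$ says that the first $1$-extremum in $(-t,\infty)$ is a maximum
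and lies in $(0,\infty)$. By stationarity of the increments, the latter event has
the same probability as the event that $x_1$ is a maximum and $x_1>t$. Thus
\[
\PPP(b_1>t)=c\int_t^\infty(1-F_d(x))\,dx,\qquad
\PPP(b_1\le-t)=c\int_t^\infty(1-F_u(x))\,dx,
\]
which proves the Theorem.
\end{proof}

\section{Exit time computations}\label{exit}

\begin{proof}[Proof of Lemma \ref{transforms}]
Let $X$ be $Y$ or $-Y$, and let $\gep>0$. Define the finite stopping times
\[
S_0:=0,\qquad S_{n+1}:=\inf\{t>S_n:X_t\le X_{S_n}-\gep\},
\]
which increase to infinity. Call $n$ \emph{successful} if $X_t\ge X_{S_n}+1$ for
some $t\in[S_n,S_{n+1})$, and let $N$ be the first successful index. If $\theta$
is the exit time of $X$ from $(-\gep,1)$, the strong Markov property gives
\begin{equation}\label{geom}
\EEE(e^{-\gl S_N})=\sum_{n\ge0}\big[\EEE(e^{-\gl\theta};X_\theta\le-\gep)\big]^n\,\PPP(X_\theta\ge1)
=\frac{\PPP(X_\theta\ge1)}{1-\EEE(e^{-\gl\theta};X_\theta\le-\gep)}.
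\end{equation}

We claim that $S_N\to\gs$ almost surely as $\gep\downarrow0$. By regularity at
the stopping time $\tau$ and right continuity, there is $\gb>\tau$ such that
$X_\gb>X_\gs+1$ and $X\ge X_\gs$ on $[0,\gb]$. Take $\gep<X_\gb-X_\gs-1$, and let
$n$ be the index with $S_n\le\gs<S_{n+1}$. Then $X_{S_n}<X_\gs+\gep$. It follows
that $S_{n+1}>\gb$ and $X_\gb>X_{S_n}+1$, so $n$ is successful. No smaller index
is successful, because $S_n<\tau$. Hence
\[
S_N\le\gs\quad\text{and}\quad X_{S_N}<X_\gs+\gep.
\]
Since $\min_{[0,t]}X>X_\gs$ for every $t<\gs$, the claim follows.

As $\gep\downarrow0$, we have $W_\gl(\gep)\sim\gep^{a-1}/\gG(a)$ and
$Z_\gl(\gep)=1+O(\gep^a)$. So Fact \ref{exitfact} gives
\begin{align*}
u_\gl(\gep,1)&\sim\frac{\gep^{a-1}}{\gG(a)W},&
1-d_\gl(\gep,1)&\sim\frac{Z\gep^{a-1}}{\gG(a)W},\\
1-u_\gl(1,\gep)&\sim\gep\,\frac DW,&
d_\gl(1,\gep)&=\gep\Big(\frac{ZD}W-\gl W\Big)+o(\gep),
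\end{align*}
while $u_0(\gep,1)\sim\gep^{a-1}$ and $d_0(1,\gep)\sim(a-1)\gep$. By bounded
convergence in \eqref{geom},
\begin{align*}
\EEE(e^{-\gl\gs(Y)})&=\lim_{\gep\downarrow0}\frac{u_0(\gep,1)}{1-d_\gl(\gep,1)}=\gG(a)\frac WZ,\\
\EEE(e^{-\gl\gs(-Y)})&=\lim_{\gep\downarrow0}\frac{d_0(1,\gep)}{1-u_\gl(1,\gep)}=(a-1)\frac WD.
\end{align*}
The same expansions and \eqref{phis} show that
\[
\varphi_u(\gl)=\EEE(e^{-\gl\gs(-Y)})\lim_{\gep\downarrow0}\frac{u_\gl(\gep,1)}{u_0(\gep,1)},\qquad
\varphi_d(\gl)=\EEE(e^{-\gl\gs(Y)})\lim_{\gep\downarrow0}\frac{d_\gl(1,\gep)}{d_0(1,\gep)}.
\]
Each ratio here is the Laplace transform of an exit time conditioned on the side
of exit. Thus $\varphi_u$ and $\varphi_d$ are pointwise limits of Laplace
transforms of probability laws on $[0,\infty)$, and by \eqref{phis} they tend to
$1$ as $\gl\downarrow0$. By the continuity theorem \cite[XIII.1]{FE}, they are
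such transforms themselves.
\end{proof}

\noindent\textbf{Justification of Remark \ref{bias}.} By Lemma \ref{first},
$b_1\le0$ exactly when $w_T\ge H$. This event has probability
$\EEE((1-H)^{a-1})$, which equals $\gG(a)^2/\gG(2a-1)$ by \eqref{beta}. \qed

\section{Lemmata on the paths}\label{lemmata}

\begin{proof}[Proof of Lemma \ref{first}]
Suppose that $w_T\le H-1$, and put $m:=T+\gs(Y^*)$ and $\gb:=T+\tau(Y^*)$. By
\eqref{sigma}, $w_m<H-1$. Also $w<H$ on $[0,m]$: before $T$ this is the
definition of $T$, and on $[T,m]$ we have $w<w_T+1\le H$ because $m<\gb$. As $w$
attains its supremum on $[0,m]$, we can choose $y\in(0,H)$ such that
\[
w_m<y-1\quad\text{and}\quad w<y\ \text{ on }[0,m].
\]
By \eqref{window}, and since $w>H-1$ on $[0,T)$, there is $\ga<0$ such that
\[
w_\ga>y\quad\text{and}\quad w\ge y-1\ \text{ on }[\ga,T).
\]
Hence $m$ is a $1$-minimum, with witnesses $\ga$ and $\gb$.

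Assume that some $z\in(0,m)$ is a $1$-maximum, with left witness $s$. Since
$w_\ga>y>w_z$, we have $s>\ga$. Since $w_s\le w_z-1<y-1$, we even have $s\ge T$.
But then $w$ rises by at least $1$ between two times of $[T,m]$, which
contradicts $m<\gb$. So $(0,m)$ contains no $1$-maximum and, by alternation, no
$1$-minimum. Therefore $x_1=m$.

This argument used only \eqref{window}, \eqref{sigma}, and Lemma \ref{paths},
all of which remain true when $(w,H)$ is replaced by $(-w,1-H)$. That
replacement gives the case $w_T\ge H$.
\end{proof}

The last lemma shows that $b_1$ and $\gs$ are well defined. Its content is
standard (compare \cite[Lemmata 3 and 5]{CH}), and we prove it for completeness.

\begin{lemma}\label{paths}
Almost surely:
\begin{enumerate}
\item[(i)] $w$ attains its supremum and its infimum on every compact interval;
\item[(ii)] $w$ takes distinct values at distinct local minima, and likewise at
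distinct local maxima;
\item[(iii)] $w\in\mathcal W_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The infimum is attained because $w_t\le w_{t-}$ for all $t$. If the supremum
is not attained, it equals $w_{t-}$ for some jump time $t$, and $w\le w_{t-}$ on
an interval just before $t$. For an integer $n>t$, the process
$(w_n-w_{(n-s)-})_{s\ge0}$ then stays at or above its current value for a while
after one of its jumps. This process is a copy of $Y$, and its jump times are
exhausted by a sequence of stopping times. By regularity, the event has
probability zero.

(ii) For rationals $p<p'<r<r'$, the difference $\inf_{[r,r']}w-\inf_{[p,p']}w$ is
the sum of the atomless variable $w_r-w_{p'}$ and a variable independent of it.
So it is almost surely nonzero. The same is true for suprema.

(iii) Fix a path satisfying (i), (ii), and Fact \ref{basic}(ii), and any $h>0$.
By (ii), no point is both an $h$-minimum and an $h$-maximum. Let $m<m'$ be
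$h$-minima. Their values differ; say $w_m<w_{m'}$, the other case being
symmetric. A left witness of $m'$ must then lie in $(m,m')$, so
\[
\max_{[m,m']}w\ge\max\{w_m,w_{m'}\}+h.
\]
A point where this maximum is attained is an $h$-maximum between $m$ and $m'$.
The same inequality shows that $h$-minima cannot accumulate, since $w$ has one
sided limits. Both conclusions also hold for $-w$, so the $h$-extrema are locally
finite and alternate. Finally, arbitrarily far out in either direction there are
$\ga<s<\gb$ with $w_\ga,w_\gb\ge h$ and $w_s\le0$, and a minimizer of $w$ on
$[\ga,\gb]$ is an $h$-minimum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAGP} L.~N. Andersen, S.~Asmussen, P.~W. Glynn, and M.~Pihlsg{\aa}rd.
L\'evy processes with two-sided reflection. In \emph{L\'evy Matters V}, Lecture
Notes in Math. 2149, 67--182. Springer, 2015.

\bibitem{AKP} F.~Avram, A.~E. Kyprianou, and M.~R. Pistorius. Exit problems for
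spectrally negative L\'evy processes and applications to (Canadized) Russian
options. \emph{Ann. Appl. Probab.} 14 (2004), 215--238.

\bibitem{BE1} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press,
1996.

\bibitem{BE2} J.~Bertoin. On the first exit time of a completely asymmetric
stable process from a finite interval. \emph{Bull. London Math. Soc.} 28 (1996),
514--520.

\bibitem{CH} D.~Cheliotis. One-dimensional diffusion in an asymmetric random
environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006),
715--726.

\bibitem{FE} W.~Feller. \emph{An Introduction to Probability Theory and Its
Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem{GO} A.~O. Golosov. Limit distributions for random walks in random
environments. \emph{Soviet Math. Dokl.} 28 (1983).

\bibitem{GP} P.~Greenwood and J.~Pitman. Fluctuation identities for L\'evy
processes and splitting at the maximum. \emph{Adv. in Appl. Probab.} 12 (1980),
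893--902.

\bibitem{KE} H.~Kesten. The limit distribution of Sinai's random walk in random
environment. \emph{Physica A} 138 (1986), 299--309.

\bibitem{KY} A.~E. Kyprianou. \emph{Introductory Lectures on Fluctuations of
L\'evy Processes with Applications}. Springer, 2006.

\bibitem{LLZ} D.~Landriault, B.~Li, and H.~Zhang. On magnitude, asymptotics and
duration of drawdowns for L\'evy models. \emph{Bernoulli} 23 (2017), 432--458.

\bibitem{LE} J.~P. Lehoczky. Formulas for stopped diffusion processes with
stopping times based on the maximum. \emph{Ann. Probab.} 5 (1977), 601--607.

\bibitem{NP} J.~Neveu and J.~Pitman. Renewal property of the extrema and tree
property of the excursion of a one-dimensional Brownian motion. In
\emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372,
239--247. Springer, 1989.

\bibitem{PI} M.~R. Pistorius. On exit and ergodicity of the spectrally one-sided
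L\'evy process reflected at its infimum. \emph{J. Theoret. Probab.} 17 (2004),
183--220.

\bibitem{SZ} E.~Schertzer. Trimming a tree and the two-sided Skorohod
reflection. arXiv:1404.4829, 2014.

\bibitem{SC} S.~Schumacher. Diffusions with random coefficients. \emph{Contemp.
Math.} 41 (1985), 351--356.

\bibitem{SI} Ya.~G. Sinai. The limiting behavior of a one-dimensional random
walk in a random medium. \emph{Theory Probab. Appl.} 27 (1982), 256--268.

\bibitem{TA} H.~Tanaka. Limit distributions for one-dimensional diffusion
processes in self-similar random environments. In \emph{Hydrodynamic Behavior
and Interacting Particle Systems}, IMA Vol. Math. Appl. 9, 189--210. Springer,
1987.

\end{thebibliography}

\end{document}
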